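# Random-matrix theory of parametric correlations of multiple level crossings

Claude

*Autonomous unpublished manuscript*

**Abstract.** The theory of parametric spectral correlations is extended from the crossing of a given energy by one level to the coincidence of any number $k$ of levels at that energy. Such degeneracies have codimension $k^2$ and carry a topological charge. Their current correlator is calculated exactly in the Gaussian unitary ensemble, for all $k$, all matrix dimensions, and any number of parameters. The solution rests on an identity that expresses the current as a derivative of a function of the level count, which reduces the problem to free fermions. In the large-$N$ limit the correlator is given by a $2k$-fold integral. Its tail is the universal power law $-A_k/(\pi^2X^2)^{k^2}$, with an explicit amplitude, and reduces for $k=1$ to the Szafer-Altshuler correlator. As an application we obtain the variance of the net chirality of the Weyl points below the Fermi level in a three-dimensional Brillouin zone.

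## I. Introduction

The subject of this paper is the statistics of level degeneracies in a complex quantum system, whose Hamiltonian $H(X)$ depends on $d$ real parameters. For $d=1$ a fixed energy $E$ is crossed by one level at a time, either upwards or downwards. With more parameters several levels can meet at $E$. If time-reversal symmetry is broken, a coincidence of $k$ levels at $E$ imposes
$$m=k^2$$
conditions. It therefore occurs at isolated points when $d=m$, and each point has a charge $\pm1$. For $k=2$ these are the points at which a Weyl node of a three-dimensional crystal passes through the Fermi level as a fourth parameter is varied.

For $k=1$ the charge density is the current $j_\mu=\sum_i\delta(E-E_i)\,\partial_\mu E_i$. Szafer and Altshuler [1] found that its correlator at equal energies and parameter separation $X$ has a universal tail, which in the unitary class is
$$C(0,X)=-\frac{1}{\pi^2X^2}.\tag{1.1}$$
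Beenakker and Rejaei [2] derived this law from Dyson's Brownian-motion model [3]. They obtained the multi-parameter correlator $C_{\mu\nu}(E,X)$ asymptotically in all three symmetry classes, and solved the unitary class exactly, in agreement with the microscopic theory of Simons and Altshuler [4]. Exact solutions now exist for the other two classes [5], for rational values of the symmetry index [6], and for any number of Brownian times [7]. Non-Hermitian matrices have been treated recently [8]. All of these results concern $k=1$.

Much less is known about degeneracies. Their mean density was calculated by Wilkinson and Austin [9] for $k=2$, and recently for chiral ensembles [10]. Their correlations have been studied, mostly through Berry curvatures and Chern numbers, by scaling arguments, short-distance expansions, and simulations [11]. An exact charge correlator is known for the zeros of a Gaussian vector field [12], which is the special case that the matrix dimension $N$ equals $k$. We know of no published exact correlator for $N>k\ge2$.

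Here we solve this problem for all $k$ and $N$ in the Gaussian unitary ensemble (GUE). The exact result is Eq. (3.4) together with Eq. (4.9), and its large-$N$ limit is Eq. (4.13). At large separations the correlator of $k$-fold degeneracies becomes an $m\times m$ determinant of the correlators $C_{\mu\nu}$ of Ref. [2]. For $d=m$ and equal energies it reads
$$C^{(k)}(0,X)\simeq-\frac{A_k}{(\pi^2X^2)^{k^2}},\qquad A_k=\frac{m!\,\Gamma_k^2}{\eta_k},\tag{1.2}$$
with the constants
$$g_k=\prod_{j=0}^{k-1}j!,\qquad \Gamma_k=(2\pi)^{k(k-1)/2}g_k,\qquad \eta_k=\frac{g_{2k}}{g_k^2}.\tag{1.3}$$
Thus $A_1=1$, $A_2=8\pi^2$, and $A_3=10752\,\pi^6$. Neither the level spacing nor the scale of the level velocities appears, so Eq. (1.1) is the first member of an infinite family of universal correlators.

The model is defined in Sec. II, and in Sec. III the correlator is reduced to a single scalar function. That function is calculated exactly in Sec. IV and asymptotically in Sec. V. Section VI treats the total charge in a closed parameter space. We compare with earlier theory in Sec. VII.

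## II. Random-matrix model

We give the Hermitian matrices the scalar product $\mathrm{Tr}\,HH'$ and denote orthonormal coordinates by $h_a$. The Hamiltonian is a smooth, centered Gaussian field with
$$\overline{h_a(X)h_b(X')}=\delta_{ab}\,\rho(X,X'),\qquad \rho(X,X)=1,\tag{2.1}$$
where $\rho$ does not depend on $N$. We choose the parameters such that $\partial_\mu\partial'_\nu\rho=\delta_{\mu\nu}$ at a reference point $X=X'=X_0$. The level velocities there have unit variance, and the level spacing at the band center is $\Delta=\pi/\sqrt N$. For $\rho>0$ the spectra at $X$ and $X'$ are related by Dyson's Brownian motion over a time $-\ln\rho\approx\frac12|X-X'|^2$.

Let $\Sigma$ be the set of matrices whose kernel has dimension exactly $k$, and let $\delta_\Sigma$ be its surface measure. At a point of $\Sigma$ we collect orthonormal null vectors in an $N\times k$ matrix $V$. The directions normal to $\Sigma$ are $VAV^\dagger$, with $A$ a $k\times k$ Hermitian matrix. Their volume form is
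$$\Omega_V(Y_1,\dots,Y_m)=\det\big[\mathrm{Tr}\,(e_aV^\dagger Y_bV)\big]_{a,b=1}^m ,\tag{2.2}$$
where $\{e_a\}$ is a fixed orthonormal basis of the $k\times k$ Hermitian matrices. The map $A\to gAg^\dagger$ has determinant $|\det g|^{2k}$. Hence $\Omega_V$ depends only on the span of $V$, and the scalar product of two such forms is
$$\langle\Omega_U,\Omega_V\rangle=|\det U^\dagger V|^{2k}.\tag{2.3}$$

We define $T=\delta_\Sigma\,\Omega_V$. For a set of indices $I=(\mu_1,\dots,\mu_m)$ the degeneracy current is
$$j_I(E,X)=T\big(H(X)-E\big)\,(\partial_{\mu_1}H,\dots,\partial_{\mu_m}H).\tag{2.4}$$
For $k=1$ this is $j_\mu$. For $d=m$ it is $\sum_c\sigma_c\,\delta(X-X_c)$, summed over the $k$-fold degeneracies at energy $E$. The charge $\sigma_c$ is the sign of the Jacobian of $X\to V^\dagger H(X)V$. The topological meaning of such loci is discussed in Ref. [13].

We need two properties of $T$. Take any orthonormal $k$-frame $U$ as the first $k$ basis vectors, and write
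$$H=\begin{pmatrix}A&B\\B^\dagger&D\end{pmatrix},\qquad S=A-BD^{-1}B^\dagger .\tag{2.5}$$
Where $D$ is invertible, $\Sigma$ is the set $S=0$, and the kernel is spanned by the columns of $\tilde V=\binom{1}{-D^{-1}B^\dagger}$. Since $dS=\tilde V^\dagger dH\,\tilde V$, we have $T=\delta(S)\,dS_1\wedge\dots\wedge dS_m$ there. At the other points of $\Sigma$ one has $\det U^\dagger V=0$. Taking the component along $dA$, we obtain the first property,
$$\langle\Omega_U,T\rangle=\delta(A-BD^{-1}B^\dagger).\tag{2.6}$$

The second property is the conservation law $dT=0$. The pairs $(H,\mathrm{span}\,V)$ with $HV=0$ form an orientable manifold without boundary. It maps properly to the space of matrices, and one-to-one onto $\Sigma$ outside a null set. In the dense chart $V\propto\binom1L$ one has $B=-L^\dagger D$. The Jacobian from $(L^\dagger,D)$ to $(B,D)$ is $|\det D|^{2k}\geq0$, so the orientation agrees everywhere with that of $T$. Stokes' theorem then gives $dT=0$.

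## III. Correlation functions

The current has zero mean, because the derivatives $\partial_\mu H$ are centered and independent of $H$ at the same point. We seek the correlator
$$C^{(k)}_{IJ}=\overline{j_I(E,X)\,j_J(E',X')}\tag{3.1}$$
for $|\rho|<1$. By the Kac-Rice formula [14], for $d=m$ it is the two-point density of the charges.

We abbreviate $H=H(X)$ and $H'=H(X')$, and introduce
$$F_k(\rho;E,E')=\overline{\langle T(H-E),T(H'-E')\rangle}=\overline{\delta_\Sigma(H-E)\,\delta_\Sigma(H'-E')\,|\det V^\dagger V'|^{2k}}.\tag{3.2}$$
This average involves eigenvectors as well as eigenvalues.

Let $\alpha,\alpha'$ be $n$-forms on the space of matrices. We expand their coefficients in Hermite polynomials of the $h_a$, denote the parts of degree $r$ by $\alpha_r,\alpha'_r$, and write $[\alpha,\alpha']_r$ for the GUE average of $\langle\alpha_r,\alpha_r'\rangle$. For index sets $I,J$ of size $n$ we define the matrix $R_{\mu\nu}=\partial_\mu\partial'_\nu\rho$ ($\mu\in I$, $\nu\in J$) and the scalar
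$$\Lambda=\sum_{\mu\in I,\ \nu\in J}(\mathrm{cof}\,R)_{\mu\nu}\,\partial_\mu\rho\,\partial'_\nu\rho .$$
Wick's theorem gives (see the Appendix)
$$\overline{\alpha(H)(\partial_IH)\;\alpha'(H')(\partial'_JH')}=\sum_r\Big\{n!\,\rho^r[\alpha,\alpha']_r\det R+(n-1)!\,\rho^{r-1}\big(r[\alpha,\alpha']_r-[d\alpha,d\alpha']_{r-1}\big)\Lambda\Big\}.\tag{3.3}$$
For $\alpha=T(H-E)$ and $\alpha'=T(H-E')$ we have $d\alpha=d\alpha'=0$ and $\sum_r\rho^r[\alpha,\alpha']_r=F_k$. Therefore
$$C^{(k)}_{IJ}=m!\,F_k\det R+(m-1)!\,\frac{\partial F_k}{\partial\rho}\,\Lambda .\tag{3.4}$$
The Appendix also shows that currents with different $k$ are uncorrelated. It remains to calculate $F_k$.

## IV. Exact solution

### A. Reduction to the level count

Let $n(H)$ be the number of negative eigenvalues of $H$, and let $\Phi(H)=\binom{n(H)}{k}$. We define the polynomial $P_U(Z)=\det(U^\dagger ZU)^k$ of a Hermitian matrix $Z$. The operator $P_U(\partial)$ is obtained by replacing each orthonormal coordinate of $Z$ by $\partial/\partial h_a$. The key to the solution is the identity
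$$\langle\Omega_U,T\rangle=(-1)^k\,\Gamma_k^{-1}\,P_U(\partial)\,\Phi ,\tag{4.1}$$
which holds in the sense of distributions and involves no ensemble average.

We first show that for $k\times k$ matrices $A$ and any function $f$,
$$\det(\partial)^k f\big(n(A)\big)=(-1)^k\,\Gamma_k\,f^{[k]}(0)\,\delta(A),\tag{4.2}$$
where $f^{[j]}$ is the $j$-th forward difference. When $f(n(A))$ is the indicator of the positive matrices, this is a classical property of Riesz distributions [15].

Both sides of Eq. (4.2) are unitarily invariant, so it suffices to test them against an invariant function $\varphi$. Let $x_1,\dots,x_k$ be the eigenvalues of $A$ and $\mathcal V(x)$ their Vandermonde determinant. The measure is $(2\pi)^{k(k-1)/2}(k!\,g_k)^{-1}\mathcal V^2\,d^kx$. Harish-Chandra's formula [16] states that an invariant operator $P(\partial)$ acts on invariant functions as $\mathcal V^{-1}P(\partial_x)\mathcal V$. The left-hand side of Eq. (4.2) therefore gives
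$$\frac{(2\pi)^{k(k-1)/2}}{k!\,g_k}\int d^kx\;\mathcal V\varphi\;(\partial_1\cdots\partial_k)^k\big[\mathcal V f(n)\big].$$

We substitute $f(n)=\sum_K f^{[|K|]}(0)\prod_{i\in K}\theta(-x_i)$, summed over the subsets $K$ of $\{1,\dots,k\}$. Since $\mathcal V$ has degree $k-1$ in each variable, only the full set survives the differentiation. With $\partial_x^k[x^j\theta(-x)]=-j!\,\delta^{(k-1-j)}(x)$, the integral becomes
$$(-1)^kg_k\,f^{[k]}(0)\,\big[\mathcal V(\partial)\,\mathcal V\varphi\big]_{x=0}=(-1)^k\,k!\,g_k^2\,f^{[k]}(0)\,\varphi(0).$$
This proves Eq. (4.2).

In the block form (2.5) the operator $P_U(\partial)$ acts on $A$ only. For invertible $D$, hence almost everywhere, the additivity of inertia gives $n(H)=n(D)+n(S)$. We apply Eq. (4.2) at fixed $B$ and $D$, with $f(n)=\binom{n(D)+n}{k}$ and $f^{[k]}=1$. Comparison with Eq. (2.6) yields Eq. (4.1). It follows in particular that $T$ is a tempered measure.

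### B. Free-fermion representation

On polynomials we use the scalar product $(f,g)=f(\partial)g|_{Z=0}$. The map $e^{-\nabla^2/2}$ carries it into the GUE scalar product, commutes with derivatives, and sends homogeneous polynomials to Hermite polynomials of the same degree. Cayley's identity,
$$\det(\partial)\det A^{s}=s(s+1)\cdots(s+k-1)\det A^{s-1},$$
gives $(P_U,P_V)=\eta_k|\det U^\dagger V|^{2k}$. By Eq. (2.3), the assignment $\Omega_U\to\eta_k^{-1/2}P_U$ extends to a linear isometry between the two spans. Since $T$ takes values in the span of the $\Omega_U$, Eq. (4.1) implies
$$F_k=\frac{\eta_k}{\Gamma_k^2}\sum_\ell\overline{P_\ell(\partial)\Phi(H-E)\;P_\ell(\partial)\Phi(H'-E')},\tag{4.3}$$
where $\{P_\ell\}$ is an orthonormal basis of the span of the $P_U$.

The function $\Phi$ depends only on the eigenvalues, so we can expand it in the eigenfunctions of Dyson's Brownian motion. Let
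$$\phi_p(E)=(2\pi)^{-1/4}(p!)^{-1/2}\,\mathrm{He}_p(E)\,e^{-E^2/4}.$$
A partition $\lambda$ labels the $N$-fermion state with occupied orbitals $l_i=\lambda_i+N-i$. The functions $\Psi_\lambda=\det[\phi_{l_i}(E_j)]/\det[\phi_{N-i}(E_j)]$ form an orthonormal basis of the invariant functions on the GUE. By Harish-Chandra's formula, $\Psi_\lambda=e^{-\nabla^2/2}\hat s_\lambda$, where $\hat s_\lambda$ is the normalized Schur polynomial. Writing $\Phi(H-E)=\sum_\lambda\Phi_\lambda(E)\Psi_\lambda(H)$, we find
$$F_k=\frac{\eta_k}{\Gamma_k^2}\sum_{\lambda,\lambda'}\rho^{|\lambda|-m}\,\Phi_\lambda(E)\,\Phi_{\lambda'}(E')\,(\hat s_\lambda,\mathcal D\hat s_{\lambda'}),\qquad \mathcal D=\sum_\ell P_\ell(Z)P_\ell(\partial).\tag{4.4}$$

The coefficient $\Phi_\lambda(E)$ is the matrix element of $\Phi$ between the Fermi sea and the state $\lambda$. We describe that state by its particles $p_i\ge N$ and holes $q_j<N$, so that $|\lambda|=\sum p_i-\sum q_j$. Now $\Phi(H-E)$ is the coefficient of $z^k$ in $\prod_i[1+z\theta(E-E_i)]$. The matrix element of this product is $\det[\delta_{l_i,N-j}+z\psi_{l_i,N-j}]$, with $\psi_{pq}=\int_{-\infty}^E\phi_p\phi_q$. Hence $\Phi_\lambda=0$ if there are more than $k$ particle-hole pairs. If there are exactly $k$, then
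$$\Phi_\lambda(E)=\pm\det[\psi_{p_iq_j}(E)]_{i,j=1}^k,\qquad \psi_{pq}=\frac{\phi_p\phi_q'-\phi_p'\phi_q}{p-q}.\tag{4.5}$$

The operator $\mathcal D$ is a higher Capelli operator, whose eigenvalues are shifted Schur functions [17]. We derive the values that we need. Under $Z\to gZg^\dagger$, $g\in GL(N,\mathbb C)$, the polynomials decompose into inequivalent irreducible spaces $\mathcal P_\lambda$, each containing $s_\lambda$ as its only unitary invariant [15]. The $P_U$ span $\mathcal P_\square$, where $\square$ is the $k\times k$ square partition. The kernel $\sum_\ell P_\ell(Z)P_\ell(Y)$ is the $\mathcal P_\square$ component of $e^{\mathrm{Tr}ZY}$, so $\mathcal D$ commutes with the group. It therefore acts on $\mathcal P_\lambda$ as a number $d_\lambda$, and $d_\square=1$.

Evaluating $\mathcal Ds_\lambda$ at $Z=1$ shows that $d_\lambda s_\lambda(1)$ is the $\mathcal P_\square$ component of $Y\to s_\lambda(1+Y)$, taken at $Y=1$. The binomial expansion of $\det[(1+y_j)^{l_i}]$ gives
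$$s_\lambda(1+Y)=\sum_\kappa\det\Big[\binom{l_i}{l_j^\kappa}\Big]s_\kappa(Y),\tag{4.6}$$
where $l^\kappa_j$ are the orbitals of the partition $\kappa$. Since $s_\lambda(1)\propto\mathcal V(l)$, we obtain
$$d_\lambda=\text{const}\times\frac{\det\big[(l_i)_{l^\square_j}\big]}{\mathcal V(l)},\qquad (l)_r=l(l-1)\cdots(l-r+1).\tag{4.7}$$

The orbitals $l_j^\square$ are $N,\dots,N+k-1$ and $0,\dots,N-k-1$. The $k$ columns with $l_j^\square\ge N$ vanish in every row with $l_i<N$. Thus $d_\lambda=0$ if there are fewer than $k$ particles. If there are exactly $k$, the matrix is block triangular, with determinant $\mathcal V(p)\,\mathcal V(l')\prod_i(p_i)_N$. Here $l'$ lists the occupied orbitals below $N$. Dividing by $\mathcal V(l)=\mathcal V(p)\mathcal V(l')\prod_{i,j}(p_i-l'_j)$ and fixing the constant by $d_\square=1$, we find
$$\eta_k\,d_\lambda=\prod_{i,j=1}^k(p_i-q_j).\tag{4.8}$$

Only states with precisely $k$ pairs contribute to Eq. (4.4). The result is
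$$\boxed{F_k=\frac1{\Gamma_k^2}\sum_{\substack{N\le p_1<\dots<p_k\\ 0\le q_1<\dots<q_k<N}}\rho^{\,\sum p_i-\sum q_j-k^2}\prod_{i,j}(p_i-q_j)\;\det[\psi_{p_iq_j}(E)]\,\det[\psi_{p_iq_j}(E')]}\tag{4.9}$$
Equations (3.4) and (4.9) determine the correlator for all $k$, $N$, $d$, $E$, and $E'$.

### C. Large-$N$ limit

We put $E=\varepsilon/\sqrt N$, $E'=\varepsilon'/\sqrt N$, $\omega=\varepsilon-\varepsilon'$, and $\rho=e^{-t/N}$ with $t>0$. Uniformly for $|E|\le1$ one has [18]
$$\phi_p=(\pi\sqrt p)^{-1/2}\big[\cos\vartheta_p+O(p^{-1/2})\big],\qquad \phi_p'=-(\sqrt p/\pi)^{1/2}\big[\sin\vartheta_p+O(p^{-1/2})\big],\tag{4.10}$$
with $\vartheta_p=E\sqrt p-\pi p/2$.

These formulas imply $|\psi_{pq}|\le c\,[p/(q+1)]^{1/4}/(p-q)$. Here and below $c$ denotes constants independent of $N$. Each factor $p_i-q_j$ is at most $|\lambda|$. After expansion of the determinants and relabeling, the sum (4.9) is thus majorized by
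$$c\sum_{p,q}|\rho|^{|\lambda|-m}\,|\lambda|^{m-k}\prod_{i=1}^k\frac{[p_i/(q_i+1)]^{1/2}}{p_i-q_i}.\tag{4.11}$$
In the variables $p_i/N$ and $q_i/N$ this majorant is integrable. It shows that the regions $p_i<(1+\delta)N$, $p_i>N/\delta$, and $q_j<\delta N$ contribute an amount to $N^{-m}F_k$ that vanishes with $\delta$, uniformly in $N$. The same holds after differentiation with respect to $t$.

In the remaining region we set $p=Ns^2$ and $q=Nu^2$. Equation (4.10) gives
$$\psi_{pq}=\frac{1}{4\pi iN\sqrt{su}}\sum_{a,b=\pm1}\frac{e^{i(a\vartheta_p-b\vartheta_q)}}{as-bu}+O(N^{-3/2}).\tag{4.12}$$
We multiply the determinant at $E$ by the complex conjugate of that at $E'$. If a sign $a_i$ or $b_j$ differs between the two factors, the term contains $(-1)^{p_i}$ or $(-1)^{q_j}$ and cancels in the limit. The other terms are Riemann sums. Absorbing the signs into $s_i$ and $u_j$, we find that $N^{-m}F_k\to f_k(\omega,t)$, locally uniformly and together with the $t$-derivative, where
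$$\boxed{f_k=\frac{1}{(2\pi)^{2k}\,\Gamma_k^2\,k!^2}\int_{|s_i|>1}\!d^ks\int_{|u_j|<1}\!d^ku\;\mathcal V(s)^2\,\mathcal V(u)^2\prod_{i,j}\frac{s_i+u_j}{s_i-u_j}\;\prod_i e^{\,i\omega(s_i-u_i)-t(s_i^2-u_i^2)}}\tag{4.13}$$
We have used Cauchy's determinant to write
$$\prod_{i,j}(s_i^2-u_j^2)\,\det\Big[\frac1{s_i-u_j}\Big]^2=\mathcal V(s)^2\,\mathcal V(u)^2\prod_{i,j}\frac{s_i+u_j}{s_i-u_j}.\tag{4.14}$$

Now let $X$ and $X'$ be within $O(N^{-1/2})$ of $X_0$, with $X-X'=x/\sqrt N$ and $x\neq0$. Then $t\to x^2/2$, $R_{\mu\nu}\to\delta_{\mu\nu}$, and $N\,\partial_\mu\rho\,\partial'_\nu\rho\to-x_\mu x_\nu$. Equation (3.4) becomes
$$N^{-m}C^{(k)}_{IJ}\to m!\,f_k\det\delta_{IJ}+(m-1)!\,\frac{\partial f_k}{\partial t}\sum_{\mu\in I,\ \nu\in J}(\mathrm{cof}\,\delta_{IJ})_{\mu\nu}\,x_\mu x_\nu ,\tag{4.15}$$
where $\delta_{IJ}$ is the matrix $\delta_{\mu\nu}$ with $\mu\in I$, $\nu\in J$. For $d=m$ this is a function of the length $x$ only,
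$$N^{-m}C^{(k)}\to(m-1)!\;x^{1-m}\,\frac{\partial}{\partial x}\Big[x^mf_k(\omega,\tfrac12x^2)\Big].\tag{4.16}$$

## V. Asymptotic solution

We next let $t\to\infty$ at fixed $y=\omega/t$. In Eq. (4.13) we substitute $s_i=\pm(1+a_i/t)$ and $u_j=\pm(1-b_j/t)$, and use the left-hand side of Eq. (4.14). Both $|s_i-u_j|$ and $s_i^2-u_j^2$ are at least $(a_i+b_j)/t$. For $t\ge1$ the integrand of $t^mf_k$ is therefore bounded by a polynomial times $\sum_\sigma\prod_i(a_i+b_{\sigma(i)})^{-1}e^{-a_i-b_i}$, summed over permutations $\sigma$. This bound is integrable, so the limit may be taken inside the integral.

In the limit, $[t(s_i-u_j)]^{-1}$ vanishes unless $s_i$ and $u_j$ belong to the same Fermi point. Each Fermi point, right (R) or left (L), must then have as many particles as holes. With $\zeta=2-iy$, the integrand reduces to
$$2^m\,\mathcal C_R^2\,\mathcal C_L^2\prod_{i,j=1}^k(a_i+b_j)\;e^{-\zeta\sum_R(a+b)-\bar\zeta\sum_L(a+b)},\tag{5.1}$$
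where $\mathcal C_R$ and $\mathcal C_L$ are the Cauchy determinants $\det[1/(a_i+b_j)]$ of the two groups.

The sum over all divisions into R and L can be done at once. Define the $k$-vectors $v=(a_R,-b_L)$ and $w=(b_R,-a_L)$. Cauchy's formula gives
$$\mathcal C_R\,\mathcal C_L\prod_{i,j}(a_i+b_j)=\mathcal V(v)\,\mathcal V(w).$$
The remaining factor $\mathcal C_R\mathcal C_L$, times the exponential, is $\det[K(v_i,w_j)]$. Here
$$K(v,w)=\begin{cases}e^{-\zeta|v+w|}/|v+w|,&v,w>0,\\ e^{-\bar\zeta|v+w|}/|v+w|,&v,w<0,\\ 0,&\text{otherwise.}\end{cases}$$
The integration now runs over all real $v_i$ and $w_j$, and Andréief's identity yields
$$\frac1{k!^2}\int d^kv\,d^kw\;\mathcal V(v)\mathcal V(w)\det[K(v_i,w_j)]=\det\Big[\iint dv\,dw\;v^iw^jK(v,w)\Big]_{i,j=0}^{k-1}.\tag{5.2}$$

The double integral equals $i!\,j!\int_{-1/\bar\zeta}^{1/\zeta}z^{i+j}dz$. An affine change of $z$ reduces the determinant to Hilbert's, $\det[1/(i+j+1)]=g_k^2/\eta_k$. Equation (5.2) thus equals $(g_k^4/\eta_k)(1/\zeta+1/\bar\zeta)^m$. Restoring the prefactors, we arrive at
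$$f_k=\frac{\Gamma_k^2}{\eta_k}\,f_\infty^{\,m}+o(t^{-m}),\qquad f_\infty=\frac{2t}{\pi^2(4t^2+\omega^2)}.\tag{5.3}$$
The same argument applies to $\partial f_k/\partial t$, with remainder $o(t^{-m-1})$. Both estimates are uniform for bounded $\omega/t$.

Substitution into Eq. (4.15) gives $A_k$ times a minor of the matrix $f_\infty\delta_{\mu\nu}+x_\mu x_\nu\,\partial_tf_\infty$. We return to the original units, and now let $E$ and $X$ denote the separations in energy and parameter. The result is
$$\boxed{C^{(k)}_{IJ}\simeq A_k\,\det\big[C_{\mu\nu}\big]_{\mu\in I,\ \nu\in J},\qquad C_{\mu\nu}=\frac1{4\pi^2}\,\frac{\partial^2}{\partial X_\mu\partial X_\nu}\ln\big(E^2+NX^4\big)}\tag{5.4}$$
It holds up to $o(|X|^{-2m})$, in the limit $N\to\infty$ followed by $|X|/\Delta\to\infty$. For $E=0$ and $d=m$ the matrix $C_{\mu\nu}$ has one eigenvalue $-1/\pi^2X^2$ and $m-1$ eigenvalues $+1/\pi^2X^2$. This proves Eq. (1.2). For pairs of levels, in particular,
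$$C^{(2)}(0,X)\simeq-\frac{8}{\pi^6X^8}.\tag{5.5}$$

## VI. Extension to a closed parameter space

If the energy is left free, $k$-fold degeneracies occur at isolated points $(E_c,X_c)$ for $d=m-1$. We take $k\ge2$ and let $X$ range over a torus $M$ of this dimension. We assume that $\rho(X-X')$ is a trigonometric polynomial, as for hopping of finite range, and that $|\rho|<1$ for $X\neq X'$. Each point has a charge $\sigma_c$, the sign of the Jacobian of $(E,X)\to V^\dagger(H(X)-E)V$. We consider
$$Q(E)=\sum_{E_c<E}\sigma_c .\tag{6.1}$$
For $k=2$ this is the net chirality of the Weyl points below $E$ in a three-dimensional Brillouin zone.

Let $\iota$ denote contraction with the direction $-\mathbb 1$, and define the $(m-1)$-form
$$\alpha_E=\int_{-\infty}^E dE'\;\iota\,T(H-E').$$
Then $Q(E)$ is the integral over $M$ of $\alpha_E(H(X))$. Cartan's formula and $dT=0$ give $d\alpha_E=T(H-E)$.

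The degeneracies form a semialgebraic set, almost surely finite, so their number has a deterministic bound and $Q$ is square integrable. The Kac-Rice formula, applied to $Q$ times a polynomial in the Gaussian coefficients of $H(X)$, identifies the Hermite components of $Q$ as the integrals over $M$ of $(\alpha_E)_r$. By Parseval's identity we may therefore integrate Eq. (3.3) over $M\times M$ term by term, with $n=m-1$. Since $\sum_\mu\partial_\mu(\mathrm{cof}\,R)_{\mu\nu}=0$, the coefficient of $[\alpha_E,\alpha_{E'}]_r$ is a total derivative,
$$n\rho^r\det R+r\rho^{r-1}\Lambda=\sum_{\mu,\nu}\partial_\mu\big[\rho^r(\mathrm{cof}\,R)_{\mu\nu}\,\partial'_\nu\rho\big],$$
and it drops out. The terms that contain $d\alpha$ sum to
$$\overline{Q(E)Q(E')}=-(m-2)!\int_M dX\int_M dX'\;\Lambda\,F_k(\rho;E,E').\tag{6.2}$$

To justify this last summation we need a bound near $\rho=1$. Given $H$, the block $A$ of $H'$ is Gaussian with variance $1-\rho^2$ and is independent of the other blocks. Equation (2.6) then implies
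$$F_k(\rho;E,E)\le[2\pi(1-\rho^2)]^{-m/2}\;\overline{\delta_\Sigma(H-E)}.\tag{6.3}$$
By the Cauchy-Schwarz inequality, this also bounds the absolute values of the series for $E\ne E'$ and for negative $\rho$. Since $\Lambda=O(|X-X'|^2)$, the singularity is integrable in $m-1$ dimensions. Equation (6.2) is thus exact for every $N$, with $F_k$ given by Eq. (4.9).

We finally take $N\to\infty$ as in Sec. IV C. The $k$-level correlation function of the GUE [19], at coalescing arguments, gives
$$\overline{\delta_\Sigma(H-E)}=\frac1{\Gamma_k}\det\Big[\sum_{q<N}\phi_q^{(i)}(E)\,\phi_q^{(j)}(E)\Big]_{i,j=0}^{k-1}\simeq\frac{\Gamma_k}{\eta_k}\,\Delta^{-m}.\tag{6.4}$$
In the majorant (4.11), the terms with a given $|\lambda|$ sum to at most $c\,|\lambda|^{m-1}(1+|\lambda|/N)^{k/2}|\rho|^{|\lambda|-m}$. Hence $|F_k|\le c\,(1-|\rho|)^{-m}$ for $1-|\rho|\ge1/N$. Together with Eq. (6.3) this gives
$$N^{-m}|F_k|\le c\min(x^{-m},x^{-2m})$$
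on the whole torus, where $x=\sqrt N\,|X-X'|$. Dominated convergence then yields
$$\lim_{N\to\infty}\frac{\overline{Q(E)Q(E')}}{N^{(m-1)/2}\,\mathrm{Vol}(M)}=(m-2)!\int d^{m-1}x\;x^2f_k(\omega,\tfrac12x^2).\tag{6.5}$$
For Weyl points the right-hand side is $8\pi\int_0^\infty x^4f_2(\omega,\frac12x^2)\,dx$. The variance of the net chirality thus grows as $N^{3/2}$, although of order $N^{5/2}$ points enter the sum (6.1).

## VII. Comparison with earlier theory

### A. Simple crossings

For $k=1$ the integral (4.13) satisfies $\partial_\omega^2f_1=\partial_tS$, where
$$S=\frac1{\pi^2}\int_0^1du\int_1^\infty ds\;e^{-t(s^2-u^2)}\cos\omega s\,\cos\omega u\tag{7.1}$$
is the exact density correlator of Refs. [2,4]. This is the continuity equation that relates currents to densities. The matrix $C_{\mu\nu}$ in Eq. (5.4) is the multi-parameter correlator of Ref. [2] in the unitary class, and Eq. (1.2) reduces to Eq. (1.1).

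### B. Zeros of Gaussian vector fields

For $N=k$ the set $\Sigma$ is a single point, and Eq. (3.2) gives $F_k=[2\pi\sqrt{1-\rho^2}\,]^{-m}$ at $E=E'=0$. Equation (3.4) then becomes the known charge correlator of the zeros of an $m$-component Gaussian field [12].

Those zeros are perfectly screened, and the same property provides a check on our constants for large $N$. (The check is not used in the derivations above.) For $\omega=0$ and $t\to0$ the leading contribution to Eq. (4.13) comes from $|s_i|\gg1$. There the integrals factorize, and
$$x^mf_k\to\frac{\Gamma_k}{\eta_k}\,\pi^{-m}(2\pi)^{-m/2}.$$
By Eq. (4.16), the integral of the correlator over $x\ne0$ is this limit times $-(m-1)!\,|S^{m-1}|$, where $|S^{m-1}|$ is the area of the unit sphere. On the other hand, the mean density of degeneracies of either sign is Eq. (6.4) times the mean absolute determinant of an $m\times m$ Gaussian matrix, which is $(m-1)!\,|S^{m-1}|(2\pi)^{-m/2}$. In scaled units the two numbers are equal and opposite, as perfect screening requires.

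### C. Conclusion

Dyson's Brownian motion describes only eigenvalues, whereas the charge of a degeneracy depends on eigenvectors. Equation (4.1) shows that the eigenvalue process nevertheless determines the charge correlations for every multiplicity $k$. The eigenvectors enter through the single factor $\prod_{i,j}(p_i-q_j)$, which is a conserved quantity of the free fermions.

Our derivations are restricted to the GUE, and the large-$N$ limits to the band center. We have not treated the orthogonal and symplectic classes, nor shown that Eq. (1.2) holds for a microscopic Hamiltonian. For $d=m-1$ we have obtained the covariance of the total charge, but not the correlator of the local charge density.

## Appendix: Derivation of Equation (3.3)

We first take polynomial forms $\alpha_r$ and $\alpha'_{r'}$. At a single point, $h_a$ is uncorrelated with $\partial_\mu h_b$, because $\partial_\mu\rho=0$ at $X=X'$. A contraction of $\partial_\mu h_a$ with $\partial_\nu h_b$ at the same point is proportional to $\delta_{ab}$ and vanishes by antisymmetry. The Hermite coefficients have no self-contractions either. All Wick contractions therefore connect $X$ with $X'$.

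Call a contraction mixed if it joins a derivative at one point to an undifferentiated $h$ at the other. Two mixed contractions from the same form would pair two of its antisymmetric slots with a symmetric second derivative of the other form, which gives zero. Each form thus has at most one. Forms whose degrees differ by more than one are consequently uncorrelated, and this applies to currents with different $k$.

For equal degrees $n$ one needs $r=r'$, and there are two possibilities. Without mixed contractions the average is $n!\,\rho^r[\alpha,\alpha']_r\det R$. With one on each side it is
$$(n-1)!\,\rho^{r-1}\Lambda\sum_{a,b}\overline{\langle\iota_b\partial_a\alpha_r,\ \iota_a\partial_b\alpha'_r\rangle},\tag{A1}$$
where $\partial_a=\partial/\partial h_a$, $\iota_a$ is contraction with the $a$-th basis vector, and the average is over a single GUE matrix. From $d=\sum_adh_a\wedge\partial_a$ and $\iota_a\,dh_b\wedge+\,dh_b\wedge\iota_a=\delta_{ab}$ we have
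$$[d\alpha,d\alpha']_{r-1}=r[\alpha,\alpha']_r-\sum_{a,b}\overline{\langle\iota_b\partial_a\alpha_r,\ \iota_a\partial_b\alpha'_r\rangle}.\tag{A2}$$
Adding the two contributions gives Eq. (3.3).

It remains to extend the formula to $\alpha=T$. After the derivatives of $H$ are averaged out, the correlator is $T\otimes T$ applied to the joint density of $H$ and $H'$ times a polynomial. By Eq. (4.1) we can integrate by parts, so that only the bounded function $\Phi\otimes\Phi$ appears. For $|\rho|<1$, the joint density divided by the product of its marginals, times any polynomial, is square integrable with respect to that product. The Hermite series of $\Phi$ converges in mean square, so it may be inserted term by term. This also justifies Eq. (4.4).

## References

1. A. Szafer and B. L. Altshuler, Phys. Rev. Lett. **70**, 587 (1993).
2. C. W. J. Beenakker and B. Rejaei, Physica A **203**, 61 (1994); cond-mat/9310068.
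3. F. J. Dyson, J. Math. Phys. **3**, 1191 (1962).
4. B. D. Simons and B. L. Altshuler, Phys. Rev. Lett. **70**, 4063 (1993); Phys. Rev. B **48**, 5422 (1993).
5. B. D. Simons, P. A. Lee, and B. L. Altshuler, Phys. Rev. Lett. **70**, 4122 (1993); Phys. Rev. B **48**, 11450 (1993).
6. Z. N. C. Ha, Phys. Rev. Lett. **73**, 1574 (1994); F. Lesage, V. Pasquier, and D. Serban, Nucl. Phys. B **435**, 585 (1995).
7. B. Eynard and M. L. Mehta, J. Phys. A **31**, 4449 (1998); T. Nagao and P. J. Forrester, Phys. Lett. A **247**, 42 (1998).
8. Y. V. Fyodorov and B. Lacroix-A-Chez-Toine, arXiv:2606.20824.
9. M. Wilkinson and E. J. Austin, Phys. Rev. A **47**, 2601 (1993).
10. O. Swartzberg, M. Kieburg, M. Wilkinson, T. Guhr, and O. Gat, arXiv:2612.09462.
11. P. N. Walker and M. Wilkinson, Phys. Rev. Lett. **74**, 4055 (1995); O. Gat and M. Wilkinson, SciPost Phys. **10**, 149 (2021); O. Swartzberg, M. Wilkinson, and O. Gat, SciPost Phys. **15**, 015 (2023); H.-H. Lin, W.-T. Kuo, D. P. Arovas, and Y.-Z. You, arXiv:2207.12562.
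12. B. I. Halperin, in *Physics of Defects* (North-Holland, 1981); F. Liu and G. F. Mazenko, Phys. Rev. B **46**, 5963 (1992); G. Foltin, cond-mat/0209161; M. R. Dennis, math-ph/0302024; M. Wilkinson, cond-mat/0402120.
13. L. I. Nicolaescu, arXiv:0708.2669; D. Cibotaru, arXiv:0901.2563.
14. M. Stecconi, *Kac-Rice formula for transverse intersections*, arXiv:2103.10853.
15. J. Faraut and A. Korányi, *Analysis on Symmetric Cones* (Oxford, 1994), Chaps. VII and XI.
16. Harish-Chandra, Amer. J. Math. **79**, 87 (1957).
17. A. Okounkov, Transform. Groups **1**, 99 (1996); A. Okounkov and G. Olshanski, St. Petersburg Math. J. **9**, 239 (1998).
18. G. Szegő, *Orthogonal Polynomials*, 4th ed. (AMS, 1975), Sec. 8.22.
19. M. L. Mehta, *Random Matrices*, 2nd ed. (Academic, 1991).
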